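\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\un}{{\operatorname{un}}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\recc}{rec}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Trop}{Trop}

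\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title[The Unipotent Tropical Correspondence Theorem]{A Short Proof of the
Correspondence Theorem for Unipotent Tropical Fundamental Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Binder and Katz that the unipotent
fundamental group of a general fiber of a tropically smooth family is computed
by tropical vector bundles with integrable connection. Near each point of its
tropicalization, the family is a graph over a hyperplane arrangement
complement, and the tropical relations among logarithmic forms hold up to
errors that decay like a power of the parameter. We show that these errors form
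an acyclic ideal. It follows that tropical forms are a multiplicative model for
the de Rham complex of the fiber. Partial compactifications are then handled by
a residue computation. The proof uses no semistable reduction, log geometry, or
descent.
\end{abstract}

\maketitle

\section{Introduction}

A family of subvarieties $X_t\subseteq(\C^*)^n$ over a punctured disc
degenerates to a polyhedral complex $\Trop(X)\subseteq\R^n$, and one would like
to know how much of the topology of $X_t$ survives in the limit. The most is
known when the family is {\em tropically smooth}, meaning that $\Trop(X)$ is
locally the Bergman fan of a matroid. Under this kind of hypothesis, Itenberg,
Katzarkov, Mikhalkin, and Zharkov \cite{IKMZ} recover the homology of a general
fiber. The fundamental group cannot be recovered, even for hyperplane
arrangement complements \cite{Rybnikov}, but its pro-unipotent completion
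$\pi_1^{\un}$ can. This was shown for arrangements by Kohno \cite{Kohno} and in
general by Binder and Katz \cite{BK}.

Binder and Katz consider pairs $(E,\theta)$, where $E$ is a local system on
$\Trop(X)$ and $\theta$ is an $\End(E)$-valued tropical $1$-form with
$\theta\wedge\theta=0$. They may further require $\theta$ to vanish along a set
$R$ of unbounded directions. The unipotent pairs form a Tannakian category,
whose group is the {\em unipotent tropical fundamental group}. The purpose of
this paper is to give a simpler proof of their correspondence theorem. The
definitions are recalled in Section~\ref{s:tropical}.

\begin{theorem}[Binder--Katz] \label{t:main}
Let $K$ be the field of germs of meromorphic functions at $0\in\C$, and let
$X\subseteq(K^*)^n$ be a tropically smooth subvariety. Fix a projective
rational fan $\Delta$ that supports the recession fan of $\Trop(X)$ and a set
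$R$ of rays of $\Delta$ lying in that recession fan. For small $t\neq0$, write
$\overline{X}_t$ for the closure of $X_t$ in the toric variety $\PP(\Delta)$,
and put
\[\mathring{X}_t\coloneqq\overline{X}_t\setminus
\bigcup_{\rho\in\Delta_{(1)}\setminus R}D_\rho,\]
where $D_\rho$ is the toric divisor of the ray $\rho$. Then for every
$x_t\in X_t$, every polyhedral structure $\Sigma$ on $\Trop(X)$, and every face
$P$ of $\Sigma$ (in particular, every vertex), there is an isomorphism
\[\pi_1^{\un}(\mathring{X}_t,x_t)\cong
\pi_1^{\un}((\Sigma,\Z^n,R),\omega_P).\]
\end{theorem}

The proof in \cite{BK}, which is the only one we know of, begins with a
semistable model. It passes from $\mathring{X}_t$ to a Kato--Nakayama space and
then, by a logarithmic Riemann--Hilbert correspondence, to log connections on
the closed fiber. These are decomposed along strata by a descent theorem for
normal crossings schemes and compared with connections on enriched fans.

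We work instead on the family itself, over the ray $t=e^{-s}$. One would like
to turn $\theta$ into a connection on $X_t$ by replacing each tropical
$1$-form $m$ by $\dlog z^m$. This is not well defined, because the tropical
relations fail on the family. For example, the line $z_2=t(1+z_1)$ has a
horizontal ray in its tropicalization, on which the second coordinate form is
zero, whereas
\[\dlog z_2=-ds+\frac{z_1}{1+z_1}\dlog z_1.\]
Over the interior of this ray, however, the last term decays exponentially in
$s$. Our main observation is that exponentially decaying forms constitute an
{\em acyclic} ideal, since one can integrate them from $s$ to $\infty$. Let
$\cB$ be the sheaf of algebras on $\Trop(X)$ generated by these forms together
with $s$, $ds$, and the $\dlog z_i$. We obtain homomorphisms
\[\{\text{tropical forms}\}\longleftarrow\cB\longrightarrow
\{\text{smooth forms on the family}\}.\]
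Both are quasi-isomorphisms. This is checked on stalks, where the implicit
function theorem reduces it to Brieskorn's theorem on hyperplane arrangements.
Quasi-isomorphic algebras have the same unipotent connections, and this proves
the theorem for $R=\varnothing$. The general case follows by computing the
monodromy around $D_\rho$.

We use only definitions from \cite{BK}. The known results that we need are
stated in Sections~\ref{ss:known} and~\ref{ss:ray}. They concern initial
degenerations, sch\"on compactifications, and generic topological triviality.

Section~\ref{s:connections} gives a cohomological criterion for two categories
of unipotent connections to be equivalent, and Section~\ref{s:tropical} reviews
tropical bundles and tropically smooth varieties. The sheaf $\cB$ is
constructed in Section~\ref{s:forms}. Theorem~\ref{t:main} is proved in
Section~\ref{s:correspondence}.

\subsection{Acknowledgements}

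Several of our devices are borrowed. Attaching the tropicalization to the
family as a fiber over $t=0$ is the idea behind hybrid spaces
\cite{Jonsson,BJ}. Ducros, Hrushovski, and Loeser \cite{DHL} compare complex
and non-archimedean forms by working modulo asymptotically negligible
quantities. Adjoining $\log t$ to a complex of logarithmic forms goes back to
Steenbrink \cite{Steenbrink}, and setting it to zero is the regularization
behind Deligne's tangential base points \cite{Deligne}.
Lemma~\ref{l:criterion} is a standard principle, found in other forms in
\cite{Stallings,GM}.

\section{Unipotent Connections} \label{s:connections}

In this section, we fix a notion of connection that includes local systems,
flat bundles, and tropical bundles.

\subsection{Definitions}

A {\em dg space} $(Z,\cA)$ is a topological space with a sheaf of commutative
differential graded $\C$-algebras in non-negative degrees. A morphism
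$f\colon(Z',\cA')\to(Z,\cA)$ is a continuous map together with a homomorphism
$f^{-1}\cA\to\cA'$.

\begin{definition}
A {\em connection} on $(Z,\cA)$ is a locally free $\cA^0$-module $E$ of finite
rank with a $\C$-linear map $\nabla\colon E\to\cA^1\otimes_{\cA^0}E$ satisfying
the Leibniz rule and $\nabla^2=0$. It is {\em unipotent} if it is an iterated
extension of copies of $\mathbf{1}=(\cA^0,d)$. Unipotent connections and
horizontal $\cA^0$-linear maps form a tensor category $\sC^{\un}(Z,\cA)$ with
duals.
\end{definition}

For example, $\sC^{\un}(Z,\C)$ is the category of unipotent local systems. When
$Z$ is a connected complex variety, $\pi_1^{\un}(Z,x)$ is the group of tensor
automorphisms of the functor $L\mapsto L_x$ on this category. We write $\cE$
for the sheaf of smooth complex-valued forms on a manifold.

\subsection{A criterion for equivalence}

\begin{lemma} \label{l:criterion}
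If $f\colon(Z',\cA')\to(Z,\cA)$ induces an isomorphism
$\HH^*(Z,\cA)\to\HH^*(Z',\cA')$ on hypercohomology, then
$f^*\colon\sC^{\un}(Z,\cA)\to\sC^{\un}(Z',\cA')$ is an equivalence of tensor
categories.
\end{lemma}

\begin{proof}
Write $H^i(E)$ for the hypercohomology of $(\cA\otimes_{\cA^0}E,\nabla)$.
Extensions of connections are locally split as modules, so they give long exact
sequences and are preserved by $f^*$. By the five lemma and induction on rank,
$H^i(E)\to H^i(f^*E)$ is bijective for all unipotent $E$. Since
$\Hom(E_1,E_2)=H^0(E_1^\vee\otimes E_2)$, the functor is fully faithful.

Given an extension of $\mathbf{1}$ by $E$, local lifts $e_i$ of $1$ give a
\v{C}ech $1$-cocycle $(e_j-e_i,\nabla e_i)$ of the complex $\cA\otimes E$.
Every cocycle defines an extension, and coboundaries correspond to changes of
lifts. Thus extensions are classified by $H^1(E)$, compatibly with $f^*$. Every
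extension of $\mathbf{1}$ by $f^*E$ is therefore a pullback, and essential
surjectivity follows by induction on rank.
\end{proof}

\section{Tropical Bundles and Tropically Smooth Varieties} \label{s:tropical}

Let $N=\Z^n$, let $M$ be its dual, and let $T=(\C^*)^n$. We use the maximum
norm throughout, and set $\Log z=(-\log|z_1|,\dots,-\log|z_n|)$. We keep the
notation of Theorem~\ref{t:main}, put $k=\dim X$, and also write $\Sigma$ for
the set $\Trop(X)$ with its Euclidean topology.

\subsection{The unipotent tropical fundamental group} \label{ss:tropicalpi1}

For $w\in\Sigma$, let $\Omega^p_w$ be the quotient of $\bigwedge^pM_\C$ by the
forms that vanish on the tangent space of every face containing $w$. These are
the stalks of a quotient $\Omega$ of the constant sheaf $\bigwedge M_\C$, the
sheaf of {\em tropical forms}. We give it the zero differential. A connection
on $(\Sigma,\Omega)$ is then a local system $E$ with a section $\theta$ of
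$\Omega^1\otimes\End(E)$ satisfying $\theta\wedge\theta=0$.

These are the tropical vector bundles with integrable connection of \cite{BK}.
The topology used there is generated by the open stars of faces, but this makes
no difference. Indeed, the open star of $P$ is star-shaped about any $w$ in the
relative interior of $P$, so local systems are constant on it and the sections
of $\Omega$ over it are $\Omega_w$. The fiber functor at $P$ is
$\omega_P(E,\theta)=E_w$.

If $u\in N$ is tangent to a face $Q$, then $\theta(u)$ is a locally constant
endomorphism of $E|_Q$. It is nilpotent when $(E,\theta)$ is unipotent. Write
$u_\rho$ for the primitive generator of a ray $\rho$. The partial
compactification $R$ allows only those $1$-forms that satisfy, for each
$\rho\in R$,
\begin{equation} \label{e:residue}
\theta(u_\rho)=0\quad\text{on every face $Q$ with }\rho\subseteq\recc(Q),
\end{equation}
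where $\recc(Q)$ is the recession cone.

\begin{definition}[\cite{BK}]
Let $\sC^{\un}(\Sigma,N,R)$ be the full subcategory of
$\sC^{\un}(\Sigma,\Omega)$ on which \eqref{e:residue} holds for all
$\rho\in R$. The group of tensor automorphisms of $\omega_P$ on this category
is $\pi_1^{\un}((\Sigma,N,R),\omega_P)$.
\end{definition}

Condition \eqref{e:residue} holds exactly when $\theta(u_\rho)$ vanishes on
every half-line in $\Sigma$ with direction $u_\rho$. Indeed, each $Q$ in
\eqref{e:residue} is a union of such half-lines. Conversely, each such
half-line eventually stays in one of these faces, and $\theta(u_\rho)$ is
locally constant along it. In particular, the category does not depend on the
polyhedral structure.

\subsection{Initial degenerations and compactifications} \label{ss:known}

Tropical smoothness means that $\Sigma$ has all weights $1$ and that each of
its tangent cones is the support of a Bergman fan in some basis of $N$. (In
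\cite{BK} one first divides by the span of a face. Restoring that factor adds
coloops to the matroid.) The weights force $X$ to be geometrically irreducible,
since conjugate components have the same tropicalization.

For $w\in N_\R$ and nonzero $f$ in the ideal of $X$, divide $f(t^wy)$ by the
lowest power of $t$ occurring in it and set $t=0$. The resulting initial forms
span the ideal of the {\em initial degeneration} $\init_wX\subseteq T$. By the
fundamental theorem \cite[Theorem~3.2.3]{MS}, this scheme is nonempty exactly
when $w\in\Sigma$, and the rational points of $\Sigma$ are the valuations of
the points of $X(\overline{K})$. Here $\overline{K}$ is the field of convergent
Puiseux series. Moreover, $\Trop(\init_wX)$ is the tangent cone of $\Sigma$ at
$w$ \cite[Lemma~3.3.6]{MS}.

For $\sigma\in\Delta$, let $O_\sigma$ be the torus orbit and let
$N_\sigma=N\cap\Span(\sigma)$. The affine chart of $\sigma$ is a product
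$W_\sigma\times O_\sigma$, where $W_\sigma$ is the toric variety of $\sigma$
with respect to $N_\sigma$. Let $\overline{X}$ be the closure of $X$ in
$\PP(\Delta)_K$.

\begin{prop} \label{p:known}
Let $w\in\Sigma$ and $\sigma\in\Delta$.
\begin{enumerate}
\item \label{i:linear} After a monomial change of coordinates, the scheme
$\init_wX$ is the intersection of $T$ with a $k$-dimensional affine subspace of
$\C^n$.
\item \label{i:brieskorn} Sending a character to its logarithmic differential
defines an injective quasi-isomorphism of algebras $\Omega_w\to\cE(\init_wX)$.
\item \label{i:toroidal} The projection of $\overline{X}$ to $W_\sigma$ is
smooth at the points of $\overline{X}\cap O_\sigma$. In particular, $X$ is
smooth.
\end{enumerate}
\end{prop}

\begin{proof}
All three statements are in the literature. In (\ref{i:linear}), linearity is
\cite[Proposition~4.2]{KP}, and reducedness is proved in \cite{Cartwright}.
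Thus $\init_wX$ is an arrangement complement. The algebra generated by its
logarithmic $1$-forms maps isomorphically to its cohomology \cite{Brieskorn}.
This is the projective Orlik--Solomon algebra \cite{OS}, which equals
$\Omega_w$ by \cite[Theorem~4]{Zharkov}. This gives (\ref{i:brieskorn}).

As its initial degenerations are smooth, $X$ has a sch\"on model
\cite[Proposition~3.9]{HK}. The generic fiber of the model is a sch\"on
compactification in the toric variety of a recession fan. By
\cite[Theorem~1.5]{LQ}, any fan with the same support also gives one. Hence the
action map $T\times\overline{X}\to\PP(\Delta)_K$ is smooth. Composing it with
the projection to $W_\sigma$ and applying the fiberwise criterion for
smoothness over the fixed point gives (\ref{i:toroidal}), which is the usual
toroidal structure of a sch\"on compactification \cite{Tevelev}.
\end{proof}

\subsection{The family over a ray} \label{ss:ray}

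By spreading out, for all small $t\neq0$ the variety $X_t$ is irreducible,
Proposition~\ref{p:known}(\ref{i:toroidal}) holds for $\overline{X}_t$, and the
components of $\overline{X}_t\cap O_\sigma$ are the specializations of the
geometric components of $\overline{X}\cap O_\sigma$. By Thom's isotopy lemma
(see \cite{Verdier}), the $\overline{X}_t$, partitioned by torus orbits, form a
topologically locally trivial family over a small punctured disc. It therefore
suffices to treat real $t>0$. Put $t=e^{-s}$ and, for $s_0$ large,
\[\cX\coloneqq\{(z,s)\in T\times(s_0,\infty)\mid z\in X_t\}.\]
This is a manifold of dimension $2k+1$ and a trivial fibration over
$(s_0,\infty)$. We identify local systems on $\cX$ with local systems on $X_t$.

\begin{lemma} \label{l:truncation}
After increasing $s_0$, there is a constant $C$ such that for all $s_1\geq s_0$
and all continuous $c\colon(s_1,\infty)\to(C,\infty)$, the inclusion of
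\[\cX_c\coloneqq\{(z,s)\in\cX\mid s>s_1,\ |\Log z|<c(s)s\}\]
in $\cX$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
We use two facts about globally subanalytic sets \cite{vdDM}. A continuous
globally subanalytic map is a trivial fibration over each cell of some finite
cell decomposition of its target (Hardt triviality), and a globally subanalytic
function of one variable is polynomially bounded.

Apply the first to the map $(z,t)\mapsto(t,e^{|\Log z|})$ on $\cX$. One cell
contains all $(t,r)$ with $t>0$ small and $r$ above the graph of a globally
subanalytic function of $t$. By the second fact, this function is less than
$t^{-C}$ for some $C$ and all small $t$. Thus $(s,|\Log z|)$ is a trivial
fibration on the region $|\Log z|\geq Cs$. Decreasing the second coordinate
deformation retracts both $\cX_c$ and $\cX\cap\{s>s_1\}$ onto
$\cX\cap\{s>s_1,\ |\Log z|\leq Cs\}$. Finally, the inclusion of
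$\cX\cap\{s>s_1\}$ in $\cX$ is a homotopy equivalence.
\end{proof}

\section{Differential Forms near the Tropical Limit} \label{s:forms}

In this section, we regard the smooth forms on $\cX$ as a sheaf on $\Sigma$ and
compare this sheaf with $\Omega$.

\subsection{Definitions} \label{ss:germs}

Consider the map
\[\Lambda\colon\cX\to N_\R\times[0,\infty),\qquad
(z,s)\mapsto(\Log(z)/s,\,1/s),\]
and let $\cA$ be the sheaf-theoretic restriction of $\Lambda_*\cE$ to
$N_\R=N_\R\times\{0\}$. To describe its stalk at $w$, we use the coordinates
$y_i=t^{-w_i}z_i$ and the sets
\[V_\eps\coloneqq\{(y,s)\in T\times\R\mid|\Log y|<\eps s,\ 1<\eps s\}.\]
Then $\cA_w=\varinjlim_{\eps\to0}\cE(\cX\cap V_\eps)$.

An {\em error term} is a finite sum of terms $t^\beta\varphi(t)y^m$, where
$\beta>0$ is real, $\varphi$ is holomorphic at $0$, and $m\in M$. Its partial
derivatives in $y$ and $s$ are again error terms. Since
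$|y_i|^{\pm1}<e^{\eps s}$ on $V_\eps$, an error term is bounded there by
$e^{-\delta s}$, for some $\delta>0$ and all small $\eps$. By the definition of
initial forms, every element of the ideal of $\init_wX$ agrees with an error
term on $\cX$ for large $s$.

If $w\notin\Sigma$, this applies to the constant $1$, so $\cX\cap V_\eps$ is
empty for small $\eps$. We may therefore regard $\cA$ as a sheaf on $\Sigma$.
If $w\in\Sigma$, then $\cX\cap V_\eps$ is never empty, as one sees by
evaluating a point of $X(\overline{K})$ whose valuation is close to $w$.

\begin{lemma} \label{l:global}
The sheaves $\cA^p$ are soft, and $\cE(\cX)\to\Gamma(\Sigma,\cA)$ is a
quasi-isomorphism.
\end{lemma}

\begin{proof}
Smooth partitions of unity on $N_\R\times[0,\infty)$ act on $\cA^p$, so it is
soft. The complex $\Gamma(\Sigma,\cA)$ is the direct limit of
$\cE(\Lambda^{-1}U)$ over the neighborhoods $U$ of $N_\R\times\{0\}$. Each $U$
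contains $\{|w|\leq j\}\times[0,\eta_j]$ for every $j$ and some $\eta_j>0$.
Hence the neighborhoods
\[(N_\R\times\{0\})\cup\{(w,1/s)\mid s>s_1,\ |w|<c(s)\},\]
with $c>C$ continuous and tending to infinity, are cofinal. Their preimages are
the sets $\cX_c$ of Lemma~\ref{l:truncation}.
\end{proof}

\subsection{The local model} \label{ss:local}

Fix $w\in\Sigma$, and let $Y=\init_wX$. Monomial changes of coordinates do not
affect $\cA_w$. By Proposition~\ref{p:known}(\ref{i:linear}), we may thus write
$y=(x,v)\in\C^k\times\C^{n-k}$ so that $Y$ is given by $v=\ell(x)$ with $\ell$
affine-linear. On $\cX$, we then have
\begin{equation} \label{e:graph}
v=\ell(x)+g(x,v,s)
\end{equation}
for large $s$, where $g$ is a vector of error terms. Put $a=(x,\ell(x))$ and
$Y_\eps=(Y\times\R)\cap V_\eps$. The projection $Y_\eps\to Y$ is a homotopy
equivalence, because $Y_\eps$ is the region $s>\max(1,|\Log a|)/\eps$ above the
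graph of a continuous function on $Y$.

\begin{lemma} \label{l:local}
For small $\eps$, there is an open embedding $\psi\colon Y_\eps\to\cX$,
holomorphic on fibers and inverse to $(y,s)\mapsto(a,s)$, such that
\[\cX\cap V_{\eps/2}\subseteq\psi(Y_\eps)\subseteq\cX\cap V_{2\eps}.\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ and $\eps<\delta/2$ so that on $V_{2\eps}$ we have
$|g|\leq e^{-\delta s}$ and $\|\partial g/\partial v\|\leq1/2$. On $V_\eps$,
moving $y$ by at most $e^{-\delta s}$ multiplies each $y_i$ by a number within
$1/e$ of $1$, and so changes $\Log y$ by less than $1$. Such a move takes
$V_{\eps/2}$ into $V_\eps$, and $V_\eps$ into $V_{2\eps}$.

It follows that for $(a,s)\in Y_\eps$, the right side of \eqref{e:graph} is a
contraction of the polydisc $|v-\ell(x)|\leq e^{-\delta s}$. By the implicit
function theorem, its fixed point $v(x,s)$ is smooth, and holomorphic in $x$.
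Set $\psi(a,s)=(x,v(x,s),s)$. The image of $\psi$ is the set of all solutions
of \eqref{e:graph} in the open set
\[G=\{(y,s)\in V_{2\eps}\mid(a,s)\in V_\eps\}.\]
This image is a connected manifold of dimension $2k+1$, and $\cX\cap G$ is a
closed submanifold of it of the same dimension. Since $\cX\cap G$ contains the
nonempty set $\cX\cap V_{\eps/2}$, the two are equal.
\end{proof}

Consequently $\cA_w=\varinjlim\cE(Y_\eps)$, and we may use $(x,s)$ as
coordinates. By Proposition~\ref{p:known}(\ref{i:brieskorn}), there is a
quasi-isomorphism of algebras
\begin{equation} \label{e:iota}
\iota_w\colon\Omega_w\to\cA_w,\qquad m\mapsto\dlog a^m.
\end{equation}

\subsection{Negligible forms}

The maps $\iota_w$ depend on choices and need not glue. We now isolate the
discrepancy.

\begin{definition}
Let $f\in\cA_w^0$ be holomorphic on fibers. It is {\em negligible} if for some
$\delta>0$, we have $|f|\leq e^{-\delta s}$ on some $\cX\cap V_\eps$. It is
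{\em moderate} if for every $\delta>0$, we have $|f|\leq e^{\delta s}$ on some
$\cX\cap V_\eps$. A form is {\em negligible} if it is a polynomial in $ds$ and
the $\dlog z_i$ with negligible coefficients.

Let $\cI\subseteq\cA$ be the subsheaf of forms $\alpha$ such that the germs of
$\alpha$ and $d\alpha$ are negligible. Let $\cB\subseteq\cA$ be the sheaf of
$\C$-subalgebras generated by $\cI$, $s$, $ds$, and the $\dlog z_i$.
\end{definition}

A form that is negligible at $w$ is negligible at nearby points, so $\cI_w$
consists of all germs $\alpha$ with $\alpha$ and $d\alpha$ negligible. The
negligible functions are an ideal in the ring of moderate functions, and $1+f$
is a unit of that ring when $f$ is negligible. The functions $s$, $y_i^{\pm1}$,
and $a_i^{\pm1}$ are moderate. In particular, $\cI$ is a differential ideal in
the differential graded algebra $\cB$.

Error terms lie in $\cI_w$, and each $a_i/y_i-1$ is an error term by
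\eqref{e:graph}. Taking logarithmic differentials gives
\begin{equation} \label{e:congruence}
\dlog a_i\equiv\dlog z_i+w_i\,ds\pmod{\cI_w}.
\end{equation}

\begin{lemma} \label{l:acyclic}
A form is negligible at $w$ if and only if its coefficients in the coordinates
$(x,s)$ are negligible and it does not involve the $d\bar{x}_i$. The complex
$\cI_w$ is acyclic.
\end{lemma}

\begin{proof}
By \eqref{e:congruence}, the tuple $(\dlog a_i,ds)$ is obtained from
$(\dlog z_i+w_i\,ds,ds)$ by a matrix $1+S$ with $S$ negligible. Such a matrix
is invertible over the moderate functions, so the two tuples span the same
module over that ring. This module is also spanned by $(dx_i,ds)$, because
$a=(x,\ell(x))$ and the $a_i^{\pm1}$ are moderate. This proves the first
statement.

Let $\alpha\in\cI_w$, and write $\alpha=\alpha_0+ds\wedge\alpha_1$, where
$\alpha_0$ and $\alpha_1$ involve only the $dx_i$. The sets $Y_\eps$ are stable
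under increasing $s$, so we may define
\[h\alpha\coloneqq-\int_s^\infty\alpha_1(x,s')\,ds'.\]
The integrand is holomorphic in $x$ and bounded by $e^{-\delta s'}$. Hence
$h\alpha$ is smooth and negligible, and it may be differentiated in $x$ under
the integral sign. Since $\alpha_0\to0$ as $s\to\infty$, we find
\[dh\alpha=ds\wedge\alpha_1-\int_s^\infty d_x\alpha_1\,ds',\qquad
hd\alpha=\alpha_0+\int_s^\infty d_x\alpha_1\,ds'.\]
Thus $dh\alpha+hd\alpha=\alpha$. In particular, $dh\alpha$ is negligible, so
$h$ is a contracting homotopy of $\cI_w$.
\end{proof}

\begin{prop} \label{p:model}
There is a homomorphism $\reg\colon\cB\to\Omega$ of sheaves of differential
graded algebras that kills $\cI$, $s$, and $ds$, and sends $\dlog z^m$ to $m$.
Both maps in
\[\Omega\xleftarrow{\ \reg\ }\cB\hookrightarrow\cA\]
are quasi-isomorphisms. Moreover, $\iota_w$ takes values in $\cB_w$, and
$\reg\circ\,\iota_w$ is the identity.
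\end{prop}

\begin{proof}
By \eqref{e:congruence}, $\iota_w$ takes values in $\cB_w$ and induces a
surjection
\[\C[s,ds]\otimes\Omega_w\to\cB_w/\cI_w.\]
It is also injective. Indeed, suppose that
$\sum_js^j(\eta_j+ds\wedge\eta_j')$ is negligible, where the $\eta_j$ and
$\eta'_j$ are forms on $Y$. At a fixed point of $Y$, its coefficients are
polynomials in $s$ that tend to zero. So all $\eta_j$ and $\eta_j'$ vanish, and
$\Omega_w\to\cE(Y)$ is injective.

Setting $s=ds=0$ now defines $\reg$ on $\cB_w$, as a left inverse to $\iota_w$.
By \eqref{e:congruence}, it has the stated values on generators. These values
do not depend on $w$, so we obtain a homomorphism of sheaves.

Since $\cI_w$ is acyclic and $\C[s,ds]$ has cohomology $\C$, the map
$\iota_w\colon\Omega_w\to\cB_w$ is a quasi-isomorphism. Its composites with
$\reg$ and with $\cB_w\hookrightarrow\cA_w$ are the identity and
\eqref{e:iota}. Both maps are therefore quasi-isomorphisms on stalks.
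\end{proof}

\begin{rem}
Together with Lemma~\ref{l:global}, this gives an isomorphism of graded rings
$H^*(X_t,\C)\cong\bigoplus_{p,q}H^q(\Sigma,\Omega^p)$, a counterpart for
subvarieties of a torus of the comparison in \cite{IKMZ}.
\end{rem}

\section{Correspondence Theorem} \label{s:correspondence}

\subsection{Reduction to a comparison of categories}

A {\em meridian} of a ray $\rho$ is the boundary of a small disc in
$\overline{X}_t$ that meets $O_\rho$ transversely at its center. We deduce
Theorem~\ref{t:main} from the next proposition, whose proof occupies the two
remaining subsections.

\begin{prop} \label{p:comparison}
There is a tensor equivalence $\sC^{\un}(\cX,\C)\cong\sC^{\un}(\Sigma,\Omega)$
with the following properties. Suppose that $L$ corresponds to $(E,\theta)$.
\begin{enumerate}
\item \label{i:local} For $w\in\Sigma$ and small $\eps$, the local system
$\psi^*L$ on $Y_\eps$ is isomorphic to the sheaf of horizontal sections of
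$d+\iota_w(\theta)$ on the trivial bundle with fiber $E_w$. The germ of this
isomorphism is natural in $L$ and compatible with tensor products.
\item \label{i:meridian} For $\rho\in R$, the monodromy of $L$ is trivial
around all meridians of $\rho$ if and only if \eqref{e:residue} holds.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $j\colon X_t\to\mathring{X}_t$ be the inclusion. Each point of
$\mathring{X}_t$ lies in an orbit $O_\sigma$ such that all rays of $\sigma$
belong to $R$. Near this point, $\overline{X}_t$ is the product of a ball and a
neighborhood of the fixed point of $W_\sigma$, by
Proposition~\ref{p:known}(\ref{i:toroidal}). So the point has arbitrarily small
neighborhoods $U$ for which $U\cap X_t$ is connected with fundamental group
$N_\sigma$. The elements $u_\rho$, for the rays $\rho$ of $\sigma$, are
meridians and generate a subgroup of finite index.

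A unipotent matrix of finite order is the identity. Hence a unipotent local
system $L$ with trivial monodromy around the meridians of all $\rho\in R$ is
constant on each $U\cap X_t$, as are the steps of its filtration. It follows
that $j_*L$ is a unipotent local system. Conversely, a local system $L'$ on
$\mathring{X}_t$ has trivial monodromy around these meridians and satisfies
$j_*j^*L'=L'$. Proposition~\ref{p:comparison}(\ref{i:meridian}) now gives a
tensor equivalence
\[\sC^{\un}(\mathring{X}_t,\C)\cong\sC^{\un}(\Sigma,N,R).\]

It remains to match fiber functors. Choose $w$ in the relative interior of $P$
and a point $a\in\init_wX$. The form $\iota_w(\theta)$ vanishes along the arc
$s\mapsto\psi(a,s)$, so Proposition~\ref{p:comparison}(\ref{i:local})
identifies $E_w$ with the sections of $L$ along this arc. A path in $\cX$ from
the arc to $x_t$ then gives a tensor isomorphism between $\omega_P$ and
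$L\mapsto L_{x_t}$.
\end{proof}

\subsection{The equivalence of categories}

Consider the morphisms of dg spaces
\[(\cX,\C)\leftarrow(\cX,\cE)\rightarrow(\mathrm{pt},\cE(\cX))
\leftarrow(\Sigma,\cA)\rightarrow(\Sigma,\cB)\leftarrow(\Sigma,\Omega).\]
Each induces an isomorphism on hypercohomology: the first two by de Rham's
theorem, the third by Lemma~\ref{l:global}, and the last two by
Proposition~\ref{p:model}. Lemma~\ref{l:criterion} gives the equivalence in
Proposition~\ref{p:comparison}.

\begin{proof}[Proof of Proposition~\ref{p:comparison}(\ref{i:local})]
Let $F$ be the connection on $(\Sigma,\cB)$ corresponding to $L$. Both $F_w$
and $(\cB_w^0\otimes E_w,d+\iota_w(\theta))$ are unipotent connections over
$\cB_w$, and $\reg$ takes each of them to $(E_w,\theta)$. By
Lemma~\ref{l:criterion}, applied to $\cB_w\to\Omega_w$ over a point, there is a
unique isomorphism between them lifting the identity. By uniqueness, it is
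natural and compatible with tensor products. After extending scalars to
$\cA_w$, the connection $F_w$ becomes the germ of the flat bundle
$\cE^0\otimes L$. We conclude by taking horizontal sections.
\end{proof}

\subsection{Residues and meridians}

Fix $\rho\in R$, and choose coordinates with $u_\rho=(1,0,\dots,0)$, so that
$O_\rho$ is the divisor $z_1=0$ in $\C\times(\C^*)^{n-1}$. Let
$p=(0,p_2,\dots,p_n)$ be a $\overline{K}$-point of $\overline{X}\cap O_\rho$.
Let $b_it^{w_i}$ be the leading term of $p_i$, and put
$w(\lambda)=(\lambda,w_2,\dots,w_n)$.

\begin{lemma} \label{l:meridian}
For all large $\lambda$, the point $w(\lambda)$ lies in $\Sigma$, and for small
$t$ the monodromy of $L$ around a meridian at $p(t)$ is conjugate to
$\exp(-2\pi i\,\theta_{w(\lambda)}(u_\rho))$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:known}(\ref{i:toroidal}), $\overline{X}$ is smooth and
transverse to $O_\rho$ at $p$. Take $n-k$ local equations for $\overline{X}$ at
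$p$ and $k-1$ general hyperplanes through $p$. Near $p$, they cut out a curve
in $\overline{X}$ transverse to $O_\rho$. Put $\eta_i=z_i/p_i-1$ for $i\geq2$.
After taking linear combinations, these $n-1$ equations read
\[\eta=cz_1+q(z_1,\eta),\]
where $c\in\overline{K}^{n-1}$ and $q$ is a vector of polynomials over
$\overline{K}$ with no terms of degree less than $2$. Substitute
$z_1=t^\lambda\xi$ and $\eta=t^{\lambda/2}\eta'$, and divide by
$t^{\lambda/2}$. For large $\lambda$, all coefficients on the right now tend to
$0$ with $t$. For small $t$, the contraction principle gives a holomorphic
solution $\eta'(\xi)$ on $|\xi|\leq1$ with $|\eta'|\leq1$ and $\eta'(0)=0$. The
resulting disc lies in $\overline{X}_t$ near its center $p(t)$, hence
everywhere. It meets the toric boundary only at its center, so the loop
$|\xi|=1$ is homotopic to a meridian.

In the coordinates $y=t^{-w(\lambda)}z$, these loops converge uniformly as
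$t\to0$ to
\[\gamma(\phi)=(e^{i\phi},b_2,\dots,b_n),\qquad0\leq\phi\leq2\pi.\]
They eventually lie in every $V_\eps$, so $w=w(\lambda)$ belongs to $\Sigma$ by
Section~\ref{ss:germs}. Since $a/y\to1$ in $T$, their images in $Y=\init_wX$
also converge to $\gamma$. Thus $\gamma$ lies in $Y$ and is homotopic to these
images for small $t$. The pullback of $\iota_w(\theta)$ along $\gamma$ is
$i\,\theta_w(u_\rho)\,d\phi$, and the lemma follows from
Proposition~\ref{p:comparison}(\ref{i:local}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:comparison}(\ref{i:meridian})]
Up to conjugacy, the monodromy around a meridian depends only on the component
of $\overline{X}_t\cap O_\rho$, and it does not change as $t$ varies. For small
$t$, every component contains some $p(t)$, by Section~\ref{ss:ray}. Since
$\theta(u_\rho)$ is nilpotent, Lemma~\ref{l:meridian} shows that all meridians
of $\rho$ act trivially if and only if, for every $p$, the endomorphism
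$\theta(u_\rho)$ vanishes on the half-line $\{w(\lambda)\mid\lambda\gg0\}$. By
Section~\ref{ss:tropicalpi1}, this is implied by \eqref{e:residue}.

For the converse, we may use a polyhedral structure whose faces are defined
over $\Q$. Let $Q$ be a face with $\rho\subseteq\recc(Q)$, and pick a rational
point $w\in Q$. Then $w+\rho\subseteq\Sigma$. The tropicalization of
$\overline{X}$ is the closure of $\Sigma$ in the tropical toric variety
\cite[Theorem~6.2.18]{MS}, so $(w_2,\dots,w_n)$ lies in
$\Trop(\overline{X}\cap O_\rho)$. It is therefore the valuation of some $p$.
The half-line attached to $p$ meets $Q$, so the locally constant endomorphism
$\theta(u_\rho)$ vanishes on $Q$.
\end{proof}

\end{document}
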